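\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newenvironment{proof}[1][]{\noindent{\bf Proof#1:} }{\hspace*{\fill}$\square$\medskip\par}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}\,}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\CC{\mathcal{C}}
\def\PP{\mathcal{P}}
\def\EE{\mathcal{E}}
\def\HH{\mathcal{H}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}

\begin{document}

\title{Persistence exponents and the proportion of sums of squares among non-negative forms of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

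\begin{abstract}
For a fixed number $n\ge 3$ of variables and degree tending to infinity, we determine which proportion of the non-negative forms are sums of squares. With $N$ the dimension of the space of forms, the proportion is $(\rho_n+o(1))^N$ for a constant $\rho_n\in(0,1)$. Up to powers of $n$, this constant equals $(2e^{-\gamma}/n)^{n/4}$, where $\gamma$ is Euler's constant. The volume radii of both cones converge to positive limits, and the probabilities that a Gaussian form lies in them have distinct exponents. Further, a typical non-negative form of degree $2d$ is still not a sum of squares after multiplication by $|x|^{2r}$ with $r\le d^{1+c}$. The limits are obtained by adapting a method from the theory of persistence exponents, in which one adds white noise, decouples blocks, and removes the noise again.
\end{abstract}

\noindent{\footnotesize{\bf Keywords:} entropy; non-negative polynomial; persistence probability; sum of squares; volume radius.}

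\noindent{\footnotesize{\bf AMS 2020 subject classification:} Primary: 14P99, 52A23; Secondary: 60G15, 90C23.}

\section{Introduction}

By a theorem of Hilbert \cite{Hi}, the non-negative forms of degree $2d$ in $n$ real variables are all sums of squares only when $n\le2$, $d=1$, or $(n,2d)=(3,4)$. Since sums of squares are the standard computable certificates of non-negativity, one would like to know how much is lost by using them in the other cases. Blekherman \cite{Bl} answered this for a fixed degree and many variables. If $v(\cdot)$ is the volume radius of the base of a cone, as defined below, then the cones $\PP_d$ of non-negative forms and $\Sigma_d$ of sums of squares satisfy
\begin{equation}\label{eq:blek}
v(\PP_d)\asymp n^{-1/2},\qquad v(\Sigma_d)\asymp n^{-d/2},\qquad\text{as $n\to\infty$ with $d$ fixed.}
\end{equation}

This paper treats the opposite regime, where the {\em number of variables} is fixed and the degree grows. The constants hidden in \eqref{eq:blek} then deteriorate. To our knowledge it has been open, already for ternary forms, whether the proportion of sums of squares tends to zero.

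We use the following notation. Put $m:=n-1$, and let $\sigma$ be the uniform probability measure on the unit sphere $S\subset\R^n$. Integrals are over $(S,\sigma)$ unless indicated otherwise. Let $H_k$ be the space of forms of degree $k$, viewed as functions on $S$, and set
$$\nu_k:=\dim H_k=\binom{k+m}{m},\qquad V_d:=H_{2d},\qquad N=N_d:=\nu_{2d}.$$
Thus $\PP_d=\{f\in V_d:f\ge0\}$, and $\Sigma_d$ is the closed convex cone of sums of squares of elements of $H_d$. For $D\ge d$ let
$$\Sigma_{d,D}:=V_d\cap\Sigma_D .$$
These are the forms $f$ of degree $2d$ for which $|x|^{2(D-d)}f$ is a sum of squares. The cones $\Sigma_{d,D}$ increase with $D$. The base of a cone $\CC\subset V_d$ is $\bar\CC:=\{f\in\CC:\int f=1\}$, and $v(\CC)$ is the radius of an $(N-1)$-dimensional $L^2(\sigma)$-ball with the same volume as $\bar\CC$. Finally, $G_d$ is the standard Gaussian vector of $V_d$ for the norm
$$\|f\|_d^2:=N_d\int f^2 ,$$
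so that $\E G_d(x)^2=1$ for all $x\in S$. We study
$$\frac{\vol\bar\Sigma_{d,D}}{\vol\bar\PP_d}\qquad\text{and}\qquad \P(G_d\in\Sigma_{d,D}\mid G_d\in\PP_d),\qquad\text{as }d\to\infty .$$

The answer differs in nature from \eqref{eq:blek}. Both volume radii converge to positive constants, so they are of the same order. The constants are different for every $n\ge3$, which makes sums of squares exponentially rare in the dimension $N$.

We turn to earlier work. Erg\"ur \cite{Er} extended the bounds of \cite{Bl} and improved their dependence on the degree. As the two radii have the same order, estimates up to constant factors cannot separate the cones in our regime. Results in the other direction say that high degree helps. Sums of squares approximate every non-negative polynomial coefficientwise \cite{La}, and every strictly positive form lies in $\Sigma_{d,D}$ for large $D$, with bounds on $D$ given in \cite{Re1,FF}. On the probabilistic side, $\P(G_d\in\PP_d)$ is a persistence probability, of the kind studied in \cite{DPSZ} for polynomials in one variable. The correlations of $G_d$ change sign, and their scaling limit is not integrable. Persistence exponents without a sign condition were constructed in \cite{FFM} for stationary processes on the line. Stationary fields with a spectral singularity at the origin are treated in \cite{FFMu}.

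Our proof that the limits exist follows the scheme of Aurzada and Mukherjee \cite[Section 3]{AM}. They add a small white noise to a process, replace it by independent blocks through a comparison in operator norm, and remove the noise using continuity of the exponent in the level. Their argument needs non-negative correlations and a pointwise constraint, and neither is available for $\Sigma_d$. We therefore run the scheme with entropy in place of probability, and absorb the noise by adding a small random sum of squares. Several other ideas are borrowed as well. Squared zonal kernels are used in \cite{Re1,FF}. Our local obstruction rescales Hilbert's phenomenon, as is done in \cite{Re2,BBCP}, and we count its occurrences as in Kesten's pattern theorem \cite{Ke}. Urysohn's inequality and an embedding of the dual cone into $\Sigma_d$ already appear in \cite{Bl}.

The results are stated in Section~\ref{sec:main}, and Section~\ref{sec:tools} collects the tools. Section~\ref{sec:exist} proves the existence of the limits, and Section~\ref{sec:gap} compares them. The tools are proved in Section~\ref{sec:toolproofs}, and three technical lemmas in the appendix.

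\section{Main results}\label{sec:main}

\subsection{Existence of the exponents}

\begin{thm}\label{thm:exist}
Fix $n\ge2$. Let either $\CC_d=\PP_d$ for all $d$, or $\CC_d=\Sigma_{d,Kd}$ for a fixed $K\in\N$. Then the limits
$$\lim_{d\to\infty}v(\CC_d)\qquad\text{and}\qquad-\lim_{d\to\infty}\frac1{N_d}\log\P(G_d\in\CC_d)$$
exist and lie in $(0,\infty)$.
\end{thm}

We write $p_n:=\lim_d v(\PP_d)$, $s_n:=\lim_d v(\Sigma_d)$ and $\rho_n:=s_n/p_n$.

\subsection{The gap between the cones}

For $n=2$ all these cones coincide. For $n\ge3$ they are separated at the exponential scale, whatever the value of $K$.

\begin{thm}\label{thm:gap}
Fix $n\ge3$. There are $a,c,C,d_0>0$, depending only on $n$, such that for all $D\ge d\ge d_0$
$$\exp\Big(-C\,\frac dD\,N_d\Big)\le\frac{\vol\bar\Sigma_{d,D}}{\vol\bar\PP_d}\le2\exp\Big(-c\Big(\frac dD\Big)^aN_d\Big).$$
The upper bound also holds for $\P(G_d\in\Sigma_{d,D}\mid G_d\in\PP_d)$.
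\end{thm}

Since $N_d$ is of order $d^{n-1}$, the two theorems have the following immediate consequence.

\begin{cor}
Fix $n\ge3$ and let $d\to\infty$.
\begin{enumerate}
\item[(a)] We have $\rho_n\in(0,1)$ and $\vol\bar\Sigma_d/\vol\bar\PP_d=(\rho_n+o(1))^{N_d}$.
\item[(b)] There is $\theta_n\in(0,\infty)$ with $\P(G_d\in\Sigma_d\mid G_d\in\PP_d)=e^{-(\theta_n+o(1))N_d}$.
\item[(c)] Let $f$ be uniform on $\bar\PP_d$, and let $r(f)$ be the least $r$ for which $|x|^{2r}f$ is a sum of squares. There is $c_n>0$ such that $\P(d^{1+c_n}<r(f)\le d^{n+\eps})\to1$ for every $\eps>0$.
\end{enumerate}
\end{cor}

Our last theorem is the counterpart of \eqref{eq:blek} for the limiting constants.

\begin{thm}\label{thm:largen}
There is an absolute constant $c>0$ with $c/\sqrt{n\log n}\le p_n\le\sqrt2$. Moreover, with $\gamma$ denoting Euler's constant,
$$\rho_n=n^{O(1)}\Big(\frac{2e^{-\gamma}}{n}\Big)^{n/4},\qquad\text{as }n\to\infty .$$
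\end{thm}

\begin{rem}
We do not know the value of $\rho_n$ for any particular $n\ge3$. The proof gives $a=32\binom{n+6}{7}$ in Theorem~\ref{thm:gap}, and we have not tried to optimize this.
\end{rem}

\section{General tools}\label{sec:tools}

The notation $A\lesssim B$ means $A\le CB$ with $C$ depending only on $n$. Lebesgue measure on $V_d$ is normalized by $\|\cdot\|_d$. We write $h(\cdot)$ for differential entropy and $I(\cdot\,;\cdot)$ for mutual information, and refer to \cite{CT} for their basic properties.

A parameter $q\in\{1,2\}$ lets us treat volumes ($q=1$) and Gaussian probabilities ($q=2$) together.

\begin{defn}
A cone $\CC$ is admissible if it is closed, convex, rotation invariant, and $\Sigma_d\subset\CC\subset\PP_d$. For measurable $A\subset\PP_d$ and admissible $\CC$ put
$$Z(A):=\int_A\exp\Big(-\frac Nq\int f^q\Big)df,\qquad \EE(\CC):=\log Z(\CC)+\frac Nq .$$
Let $X_\CC$ be a random form with law $Z(\cdot\cap\CC)/Z(\CC)$.
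\end{defn}

\begin{lem}\label{lem:ent}
Let $\CC\subset V_d$ be admissible.
\begin{enumerate}
\item[(a)] For $x\in S$ we have $\E X_\CC(x)^q=1$ and $\E X_\CC(x)^2\le2$. Also, $h(X_\CC)=\EE(\CC)\le\frac N2\log(4\pi e)$.
\item[(b)] If $Y$ takes values in $\CC$ and $\E\int Y^q\le b^q$, then $h(Y)\le\EE(\CC)+N\log b$.
\item[(c)] Up to a factor not depending on $\CC$, the number $Z(\CC)$ equals $\vol\bar\CC$ if $q=1$, and $\P(G_d\in\CC)$ if $q=2$. As $d\to\infty$,
$$\frac{\EE(\CC)}N-\frac12\log(2\pi e)=\begin{cases}\frac{N-1}N\log v(\CC)+o(1),&q=1,\\[2pt] \frac1N\log\P(G_d\in\CC),&q=2.\end{cases}$$
\end{enumerate}
\end{lem}

The next functional measures how much of a random vector remains visible after white noise is added. Unlike entropy, it can compare vectors that lie in different subspaces.

\begin{defn}
For a square integrable random vector $X$ in a finite-dimensional Euclidean space, and an independent standard Gaussian vector $G$ in that space, set
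$$J(X):=I(X;X+G)=h(X+G)-h(G).$$
Enlarging the ambient space does not change $J(X)$.
\end{defn}

\begin{lem}\label{lem:J}
\begin{enumerate}
\item[(a)] $J(X)\le\frac12\E\|X\|^2$.
\item[(b)] $J(AX)\le J(X)$ for every linear map $A$ of operator norm at most one.
\item[(c)] If $X_1,\dots,X_M$ take values in mutually orthogonal subspaces, then $J(\sum_iX_i)\le\sum_iJ(X_i)$. Equality holds if they are independent.
\item[(d)] For any joint law of $(X,Y)$ and $\eta\in(0,1)$,
$$J(X)\le J\Big(\frac Y{1-\eta}\Big)+\frac{\E\|X-Y\|^2}{2\eta^2}.$$
\end{enumerate}
\end{lem}

Let $R_k(x,y)$ be the reproducing kernel of $H_k\subset L^2(\sigma)$, so that $|R_k(x,y)|\le R_k(x,x)=\nu_k$. Define
$$T_kg(x):=\frac1{\nu_k}\int R_k(x,y)^2g(y)\,d\sigma(y).$$
This is a symmetric Markov operator, and it maps non-negative functions into $\Sigma_k$. Let $\varrho(x,y)$ be the geodesic distance from $x$ to $\{y,-y\}$. Let $\HH_k$ be the space of spherical harmonics of degree $k$, so that $V_d=\bigoplus_{j=0}^d\HH_{2j}$.

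\begin{lem}\label{lem:kernel}
\begin{enumerate}
\item[(a)] We have $|R_k(x,y)|\lesssim\nu_k(1+k\varrho(x,y))^{-n/2}$. Hence for $r>0$
$$\frac1{\nu_k}\int_{\varrho(x,y)>r}R_k(x,y)^2d\sigma(y)\lesssim\frac1{kr}.$$
\item[(b)] For $0\le j\le d$, the operator $T_d$ acts on $\HH_{2j}$ as a scalar $\lambda_{d,j}\in(0,1]$, and $1-\lambda_{d,j}\lesssim j/d$. On $V_d$ we have $\tr T_d^{-1/n}\lesssim N_d$.
\item[(c)] If $d\to\infty$ and $j/d\to t\in(0,1)$, then $\lambda_{d,j}$ converges to a limit $\lambda(t)\ge(1-t^2)^{n/2}/n$.
\end{enumerate}
\end{lem}

The final tool removes the noise. It takes the place of the continuity in levels in \cite{AM}. The point is that $\delta_0$ does not depend on the degree.

\begin{thm}\label{thm:noise}
For every $\eta>0$ there is $\delta_0=\delta_0(\eta,n)>0$ with the following property. Let $\CC\subset V_d$ be admissible. Let $Y$ be a square integrable random element of $\CC$, independent of $G_d$, with $\E\int Y^q\le1$. Then
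$$h(Y+\delta G_d)\le\EE(\CC)+\eta N_d,\qquad 0<\delta\le\delta_0 .$$
In particular, the choice $Y=0$ bounds $\EE(\CC)/N_d$ from below, uniformly in $d$.
\end{thm}

\section{Proof of Theorem \ref{thm:exist}}\label{sec:exist}

Fix a pole $o\in S$ with exponential map $\exp:\R^m\to S$. We need a family of cells and a way of shrinking a form.

\begin{defn}
For small $s>0$ let $Q_s$ be the union of $\exp([-s/2,s/2]^m)$ and its antipodal image. Let $M(s)$ be the largest number of pairwise disjoint rotated copies of $Q_s$. For $k\in\N$ define $\Phi_k:S\to S$ by
$$\Phi_k(o\cos\theta+\omega\sin\theta):=o\cos k\theta+\omega\sin k\theta,\qquad\omega\in S\cap o^\perp .$$
\end{defn}

\begin{lem}\label{lem:cells}
\begin{enumerate}
\item[(a)] $M(s)\sigma(Q_s)\to1$ as $s\to0$. In particular $s^mM(s)$ has a limit in $(0,\infty)$.
\item[(b)] For $f\in V_d$ we have $k^m\int_{Q_{s/k}}(f\circ\Phi_k)^2\ge\int_{Q_s}f^2$.
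\item[(c)] Let $\CC_d$ be as in Theorem~\ref{thm:exist}. If $f\in\CC_d$ and $\chi\in\Sigma_L$, then $\chi\cdot(f\circ\Phi_k)\in\CC_{dk+L}$.
\end{enumerate}
\end{lem}

The lemma is proved at the end of this section.

\medskip
\begin{proof}[ of Theorem \ref{thm:exist}]
The sequence $\EE(\CC_d)/N_d$ is bounded, by Lemma~\ref{lem:ent}(a) and Theorem~\ref{thm:noise}. The function $g\mapsto\sqrt N\int\max(-g,0)$ is $1$-Lipschitz for $\|\cdot\|_d$, vanishes on $\PP_d$, and has mean $\sqrt{N/(2\pi)}$ at $G_d$. Gaussian concentration therefore gives $\P(G_d\in\PP_d)\le e^{-N/(4\pi)}$. By Lemma~\ref{lem:ent}(c), it only remains to prove that $\EE(\CC_d)/N_d$ converges.

Fix $\eta\in(0,1/2)$, let $\delta:=\delta_0(\eta,n)$, and put
$$b_d:=\frac{\EE(\CC_d)}{N_d}-\log\delta-\frac12\log(2\pi e).$$
Fix also a small $s>0$ and a degree $d\ge m^2$.

\step{Step 1: Adding noise and cutting into cells.} Let $X:=X_{\CC_d}$ and $J_0:=J(X\one_{Q_s}/\delta)$, computed for the norm $\|\cdot\|_d$. Adding independent noise increases entropy, so $N_db_d\le J(X/\delta)$. Split $S$ into $M(s)$ copies of $Q_s$ and a remainder. By rotation invariance and Lemma~\ref{lem:J}(a),(c),
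\begin{equation}\label{eq:up}
b_d\le\frac{M(s)J_0}{N_d}+\frac{1-M(s)\sigma(Q_s)}{\delta^2}.
\end{equation}

\step{Step 2: Independent blocks in a higher degree.} For a large integer $d'$ set
$$k:=\Big\lfloor\frac{d'}{d+\sqrt d}\Big\rfloor,\qquad L:=d'-dk\ge k\sqrt d .$$
Since $2d'\ge k(2d+m)$, we have $N_{d'}\ge k^mN_d$. Choose rotations $O_i$, $1\le i\le M(s/k)$, for which the cells $Q^i:=O_i^{-1}Q_{s/k}$ are disjoint. With independent copies $X_i$ of $X$, define
$$F_i:=X_i\circ\Phi_k\circ O_i,\qquad F:=\sum_iF_i\one_{Q^i}.$$
From now on $J$ is computed for the norm $\|\cdot\|_{d'}$. By Lemma~\ref{lem:cells}(b), the linear map $(f\circ\Phi_k\circ O_i)\one_{Q^i}\mapsto f\one_{Q_s}$ is a contraction from $\|\cdot\|_{d'}$ to $\|\cdot\|_d$. Lemma~\ref{lem:J}(b),(c) then gives
\begin{equation}\label{eq:blocks}
J(F/\delta)\ge M(s/k)J_0 .
\end{equation}

\step{Step 3: Gluing the blocks into a form.} Let $\chi_i:=T_L\one_{Q^i}\in\Sigma_L$ and $Y:=\sum_i\chi_iF_i$. Then $Y\in\CC_{d'}$ by Lemma~\ref{lem:cells}(c). We have $\sum_i\chi_i\le1$, so Minkowski's inequality and Lemma~\ref{lem:ent}(a) give $\E Y(x)^q\le1$ and
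$$\E(Y(x)-F(x))^2\le2\Big(\sum_i|\chi_i-\one_{Q^i}|(x)\Big)^2\le4\sum_i|\chi_i-\one_{Q^i}|(x).$$
As $\int\chi_i=\sigma(Q^i)$, we have $\int|\chi_i-\one_{Q^i}|=2\int_{Q^i}(1-\chi_i)$. The points of $Q^i$ within distance $r$ of its complement form a fraction $\lesssim rk/s$ of $Q^i$. At the other points of $Q^i$, Lemma~\ref{lem:kernel}(a) gives $1-\chi_i\lesssim1/(Lr)$. Taking $r=\sqrt{s/(kL)}$ we obtain
\begin{equation}\label{eq:glue}
\E\|Y-F\|_{d'}^2\lesssim N_{d'}\,(s\sqrt d)^{-1/2}.
\end{equation}

\step{Step 4: Removing the noise.} Theorem~\ref{thm:noise}, applied with noise level $(1-\eta)\delta$, shows that
$$J\Big(\frac Y{(1-\eta)\delta}\Big)\le N_{d'}\big(b_{d'}+\eta-\log(1-\eta)\big)\le N_{d'}(b_{d'}+3\eta).$$
Together with \eqref{eq:blocks}, \eqref{eq:glue} and Lemma~\ref{lem:J}(d), this gives
\begin{equation}\label{eq:low}
\frac{M(s/k)J_0}{N_{d'}}\le b_{d'}+3\eta+\frac{C}{\eta^2\delta^2(s\sqrt d)^{1/2}},
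\end{equation}
with $C$ depending only on $n$. By Lemma~\ref{lem:cells}(a), the limit
$$\kappa(s,d):=\lim_{d'\to\infty}\frac{M(s/k)N_d}{M(s)N_{d'}}=\frac{\lim_{u\to0}u^mM(u)}{s^mM(s)}\cdot\frac{m!\,N_d}{(2d+2\sqrt d)^m}$$
exists, and it tends to $1$ if we let $d\to\infty$ and then $s\to0$. Now \eqref{eq:up} and \eqref{eq:low} yield
$$\kappa(s,d)\Big(b_d-\frac{1-M(s)\sigma(Q_s)}{\delta^2}\Big)\le\liminf_{d'\to\infty}b_{d'}+3\eta+\frac{C}{\eta^2\delta^2(s\sqrt d)^{1/2}}.$$
Letting $d\to\infty$ and then $s\to0$ gives $\limsup b_d-\liminf b_d\le3\eta$. The left side does not depend on $\delta$, and $\eta$ is arbitrary.
\end{proof}

\begin{proof}[ of Lemma \ref{lem:cells}]
(a) Fix $\eps>0$. Cover an open hemisphere, up to measure $\eps$, by finitely many disjoint caps inside it, so small that normal coordinates distort the metric on each cap by a factor at most $1+\eps$. In each cap take a coordinate grid of mesh $(1+C\eps)s$. At every grid point place a copy of $Q_s$, oriented along the orthonormalized coordinate frame. For a suitable $C=C(n)$ and small $s$ these copies are disjoint, once we discard those which meet the boundary of a cap. They cover measure $1-O(\eps)$.

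(b) We have $\Phi_k(\exp v)=\exp(kv)$. The Jacobian $(\sin|v|/|v|)^{m-1}$ of $\exp$ is non-increasing in $|v|\le\pi$. Since $f$ and $f\circ\Phi_k$ are even, the claim follows by substituting $v\mapsto v/k$.

(c) The functions $\cos k\theta$ and $\sin k\theta/\sin\theta$ are polynomials in $\cos\theta$ of degree and parity $k$ and $k-1$, respectively. So the components of $\Phi_k$ lie in $H_k$, and composition with $\Phi_k$ maps $H_j$ into $H_{jk}$. This proves the claim for $\PP_d$. If $f\in\Sigma_{Kd}$, then also $\chi\cdot(f\circ\Phi_k)\in\Sigma_{Kdk+L}\subset\Sigma_{K(dk+L)}$.
\end{proof}

\section{The gap between the cones}\label{sec:gap}

Throughout this section $n\ge3$.

\subsection{Proof of Theorem \ref{thm:gap}}

We show that a sum of squares can be modified at about $N$ separate sites, so that it stays non-negative but acquires a Taylor expansion which no sum of squares of moderate local size can have. This rests on two lemmas, which are proved in the appendix.

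\begin{lem}\label{lem:sites}
Let $d$ be large and $j:=\lfloor d/21\rfloor$. There are a set $\Lambda\subset S$ with $|\Lambda|\gtrsim N$ and forms $\ell_x\in H_{4j}$, $x\in\Lambda$, such that
$$\ell_x(x)=1,\qquad|\ell_x(u)|\lesssim(1+d\varrho(u,x))^{-n}\quad(u\in S),$$
and such that $\varrho(x,x')\ge3/d$ and $\ell_x(x')=0$ for distinct $x,x'\in\Lambda$.
\end{lem}

Let $\Pi$ be the space of polynomials of degree at most $7$ in $y\in\R^m$. For a polynomial $P$, let $\|P\|$ be the largest modulus of a coefficient.

\begin{defn}
For $x\in\Lambda$ identify $x^\perp$ isometrically with $\R^m$, and put
$$\pi_x(y):=\frac{x+y/d}{|x+y/d|},\qquad\omega_x(y):=\frac{\ell_x(\pi_x(y))^{10}}{(1+|y|^2/d^2)^4},\qquad\mu_x(f):=N\int\ell_x^2f .$$
For $f\in V_d$ let $\tau_xf\in\Pi$ be the Taylor polynomial of degree $7$ of $(f\circ\pi_x)/\omega_x$ at $0$. For a polynomial $P$ of degree at most $8$ let
$$E_xP(u):=\ell_x(u)^{10}\langle u,x\rangle^8P\Big(\frac{d\,u'}{\langle u,x\rangle}\Big),$$
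where $u'$ is the projection of $u$ onto $x^\perp$.
\end{defn}

For large $d$ we have $E_xP\in H_{40j+8}\subset V_d$. Also $(E_xP)\circ\pi_x=\omega_xP$, and $E_xP$ vanishes to order at least $10$ at the other sites. Hence
\begin{equation}\label{eq:jets}
\tau_xE_x(P+b|y|^8)=P,\qquad\tau_{x'}E_x(P+b|y|^8)=0\qquad(P\in\Pi,\ b\in\R,\ x'\ne x).
\end{equation}
The decay of $\ell_x$ and the separation of the sites give
\begin{equation}\label{eq:bumps}
|E_xP|\lesssim\|P\|\,\ell_x^2,\qquad\sum_{x\in\Lambda}\ell_x^2\lesssim1,\qquad N\int\ell_x^2\lesssim1 .
\end{equation}

\begin{lem}\label{lem:local}
There are $r_0,\eps_0\in(0,1)$ and open convex sets $U_\eps\subset\Pi$, $0<\eps\le\eps_0$, depending only on $n$, such that the following holds for large $d$ and all $x\in\Lambda$.
\begin{enumerate}
\item[(a)] For $|y|\le r_0$ we have $\omega_x(y)>0$, and every $f\in\PP_d$ satisfies
$$\|\tau_xf\|\lesssim\mu_x(f),\qquad\Big|\frac{f(\pi_x(y))}{\omega_x(y)}-\tau_xf(y)\Big|\lesssim\mu_x(f)|y|^8 .$$
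\item[(b)] We have $\vol U_\eps\gtrsim\eps^{8\dim\Pi}$. Every $P\in U_\eps$ satisfies $\|P\|\lesssim1$ and $P+|y|^8\ge0$ on $\R^m$.
\item[(c)] For every $A>0$ there is $c_A\in(0,\eps_0]$, depending only on $A$ and $n$, such that if $\eps\le c_A(d/D)^4$, $f\in\Sigma_{d,D}$ and $\mu_x(f)\le A$, then $\tau_xf\notin U_\eps$.
\end{enumerate}
\end{lem}

\begin{proof}[ of Theorem \ref{thm:gap}]
{\it Step 1: The lower bound.} The operator $T_D$ maps $\bar\PP_d$ into $\bar\Sigma_{d,D}$, so the volume ratio is at least $\det(T_D|_{V_d})$. If $D/d$ exceeds a large constant, Lemma~\ref{lem:kernel}(b) bounds this from below by $\exp(-CNd/D)$. For the remaining $D$ we use $\Sigma_{d,D}\supset\Sigma_d$ and $-\log\det(T_d|_{V_d})\le n\tr T_d^{-1/n}\lesssim N$.

\step{Step 2: Many sites are good.} Let $\CC:=\Sigma_{d,D}$. By Lemma~\ref{lem:ent}(c), both upper bounds are bounds on $Z(\CC)/Z(\PP_d)$. By Markov's inequality, the forms with $\int f\le2$ carry at least half of $Z(\CC)$. For these forms \eqref{eq:bumps} gives $\sum_x\mu_x(f)\lesssim N\lesssim|\Lambda|$. So there is $A=A(n)$ such that each of them has at least $|\Lambda|/2$ good sites, where $x$ is called good for $f$ if $\mu_x(f)\le A$.

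For $W\subset\Lambda$ let $\CC_W$ be the set of $f\in\CC$ for which all sites of $W$ are good. With $b$ and $\eps$ to be chosen, define
$$\CC_W':=\Big\{f+\sum_{x\in W}E_x\big(b|y|^8-\tau_xf+P_x\big):\ f\in\CC_W,\ P_x\in U_\eps\Big\}.$$

\step{Step 3: The modified forms are non-negative.} By Lemma~\ref{lem:local}(a),(b), we can choose $b=b(n)$, independently of $\eps$, so that for $f\in\CC_W$, $x\in W$ and $P_x\in U_\eps$
\begin{align*}
b|y|^8-\tau_xf+P_x&\ge0&&\text{for }|y|\ge r_0,\\
(f\circ\pi_x)/\omega_x+b|y|^8-\tau_xf+P_x&\ge0&&\text{for }|y|\le r_0 .
\end{align*}
Thus the term added at $x$ is non-negative outside the set $\pm\pi_x(\{|y|\le r_0\})$, and on this set its sum with $f$ is non-negative. These sets are disjoint for different $x$. Therefore $\CC_W'\subset\PP_d$.

\step{Step 4: The sets $\CC_W'$ are disjoint.} Let $g\in\CC_W'$ arise from $f\in\CC_W$. By \eqref{eq:bumps},
\begin{equation}\label{eq:change}
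|g-f|\lesssim\sum_{x\in W}\ell_x^2\lesssim1 .
\end{equation}
Hence $|\mu_x(g)-\mu_x(f)|\le A_1$ for all $x\in\Lambda$, where $A_1$ depends only on $n$. We now fix $\eps:=c_{A+2A_1}(d/D)^4$, and claim that
$$W=\{x\in\Lambda:\ \tau_xg\in U_\eps,\ \mu_x(g)\le A+A_1\}.$$
For $x\in W$ both conditions hold, since $\tau_xg=P_x$ by \eqref{eq:jets}. If both held at some $x\notin W$, then $\tau_xf=\tau_xg\in U_\eps$ and $\mu_x(f)\le A+2A_1$, contrary to Lemma~\ref{lem:local}(c). So $g$ determines $W$.

\step{Step 5: The cost of a modification.} Let $V^W:=\{f\in V_d:\tau_xf=0\text{ for all }x\in W\}$. By \eqref{eq:jets}, the map
$$f\mapsto\Big(f-\sum_{x\in W}E_x\tau_xf,\ (\tau_xf)_{x\in W}\Big)$$
is a linear isomorphism from $V_d$ to $V^W\times\Pi^W$. Let $\Omega$ be the projection of $\CC_W$ to the first factor, which is a convex set. In these coordinates
$$\CC_W\subset\Omega\times B^W,\qquad\CC_W'=(\Omega+f_*)\times U_\eps^W,$$
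where $B\subset\Pi$ is a ball of radius $\lesssim1$ and $f_*:=b\sum_{x\in W}E_x|y|^8\in V^W$.

Let $f\in\CC_W$ lie over $f_0\in\Omega$, and let $g\in\CC_W'$ lie over $f_0+f_*$. Then $g$ arises from $f$, so \eqref{eq:change} holds. It gives $N\int|g-f|\lesssim|W|$, $N\int(g-f)^2\lesssim|W|$, and $N\int f|g-f|\lesssim\sum_{x\in W}\mu_x(f)\lesssim|W|$. For both values of $q$, the density of $Z$ at $g$ is therefore at least $e^{-C|W|}$ times its density at $f$. Integrating over the fibres and then over $\Omega$, we get
$$Z(\CC_W')\ge\beta^{|W|}Z(\CC_W),\qquad\beta:=e^{-C}\,\frac{\vol U_\eps}{\vol B}\gtrsim\Big(\frac dD\Big)^{32\dim\Pi}.$$

\step{Step 6: Summing over $W$.} By Steps 2--5,
$$Z(\PP_d)\ge\sum_{W\subset\Lambda}\beta^{|W|}Z(\CC_W)=\int_\CC(1+\beta)^{\#\{x\text{ good for }f\}}\,Z(df)\ge\frac12(1+\beta)^{|\Lambda|/2}Z(\CC).$$
Since $|\Lambda|\gtrsim N$, this is the upper bound.
\end{proof}

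\subsection{Proof of Theorem \ref{thm:largen}}

In this subsection $c$, $C$ and the constants in $O(\cdot)$ are absolute. All limits $d\to\infty$ are taken with $n$ fixed. Let $V_d^0:=\{f\in V_d:\int f=0\}$, and let $G_d^0$ be the projection of $G_d$ onto $V_d^0$. Put
$$r:=1+n^{-3},\qquad L:=\lceil n^{-3}d\rceil,\qquad D:=d+L,$$
and define a bounded function on $[0,1]$ by
$$\Psi(t):=(1-t^2/r^2)^{-(m-1)/2}\quad\text{for }t\ge3/4,\qquad\Psi(t):=1\quad\text{for }t<3/4 .$$
Let $\Psi_d$ be the operator on $V_d^0$ which multiplies $\HH_{2j}$ by $\Psi(j/d)$, and let $g:=\Psi_d^{1/2}G_d^0$. Let $B_g$ be the symmetric operator on $H_D\subset L^2(\sigma)$ with quadratic form $p\mapsto\int gp^2$. The weight $\Psi$ is chosen to make the next lemma hold; see the appendix for the proof.

\begin{lem}\label{lem:var}
In operator norm, $\limsup_{d\to\infty}\|\E B_g^2\|\le1$.
\end{lem}

\begin{proof}[ of Theorem \ref{thm:largen}]
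{\it Step 1: The bounds on $p_n$.} Lemma~\ref{lem:ent}(a),(c) gives $p_n\le\sqrt2$. For large $d$, a maximal $1/(4d)$-separated subset of $S$ has at most $C\sqrt n(8d)^m\le n^{Cn}N$ points. By Bernstein's inequality on great circles, the supremum norm of $f\in V_d$ is at most twice the maximum of $|f|$ over this subset. \v{S}id\'ak's inequality \cite{Si} then gives $\P(\sup|G_d^0|\le u)\ge e^{-N}$ for $u=C\sqrt{n\log n}$. The density of $G_d^0$ is at most $(2\pi)^{-(N-1)/2}$, so $\{f\in V_d^0:\sup|f|\le1\}$ has volume radius at least $c/u$. This set lies in $\bar\PP_d-1$, which proves the lower bound.

Let $t$ be a random variable with density $mt^{m-1}$ on $[0,1]$. Its law is the limit of the law of $j/d$ under the weights $\dim\HH_{2j}/N$. Since $t^2$ has a Beta$(m/2,1)$ distribution,
$$\zeta_n:=-\E\log(1-t^2)=\frac{\Gamma'(m/2+1)}{\Gamma(m/2+1)}+\gamma=\log\frac n2+\gamma+O(1/n).$$
It remains to show that $\log s_n=-n\zeta_n/4+O(\log n)$.

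\step{Step 2: The lower bound on $s_n$.} Let $\Sigma_d^*\subset V_d$ be the dual cone of $\Sigma_d$ in $L^2(\sigma)$. For an orthonormal basis $(e_i)$ of $H_d$ we have
$$T_df=\frac1{\nu_d}\sum_{i,j}\Big(\int fe_ie_j\Big)e_ie_j .$$
For $f\in\Sigma_d^*$ the matrix of coefficients is positive semidefinite. Hence $T_d\Sigma_d^*\subset\Sigma_d$, and $v(\Sigma_d)\ge(\det T_d|_{V_d})^{1/(N-1)}v(\Sigma_d^*)$.

The constant $1$ is interior to $\Sigma_d\supset T_d\PP_d$, and $1-\bar\Sigma_d^*$ is the polar of $\bar\Sigma_d-1$ in $V_d^0$. By the Bourgain--Milman inequality \cite{BM}, the volume radii of a convex body and of its polar about an interior point have product at least $c$. Thus
$$v(\Sigma_d)^2\ge c\,(\det T_d|_{V_d})^{1/(N-1)}.$$
Lemma~\ref{lem:kernel}(c) gives $N^{-1}\log\det T_d|_{V_d}\to\E\log\lambda(t)\ge-n\zeta_n/2-\log n$, where the trace bound in Lemma~\ref{lem:kernel}(b) provides uniform integrability. So $\log s_n\ge-n\zeta_n/4-O(\log n)$.

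\step{Step 3: A Gram operator with small Hilbert--Schmidt norm.} Let $\mathcal K:=\{f\in\bar\Sigma_d:\int f^2\le4\}$. For $f$ uniform on $\bar\Sigma_d$, inequality \eqref{eq:logconcave} below gives $\E f(x)^2\le2$, so $\vol\mathcal K\ge\frac12\vol\bar\Sigma_d$. Given $f=\sum_ip_i^2\in\mathcal K$, let $A$ be the operator on $H_D$ with kernel
$$A(x,y):=\frac{R_L(x,y)}{\nu_L}\sum_ip_i(x)p_i(y).$$
It is positive semidefinite and $A(x,x)=f(x)$. Hence $\tr A=1$ and $\tr(AB_g)=\int fg$. By the Cauchy--Schwarz inequality,
$$\tr A^2\le\frac1{\nu_L^2}\iint R_L(x,y)^2f(x)f(y)=\frac1{\nu_L}\int fT_Lf\le\frac4{\nu_L}.$$
Since $\max(x,0)^2\le e^x$, for every $u\in\R$ we get
$$\int fg\le u+\tr\big(A(B_g-u)_+\big)\le u+\Big(\frac4{\nu_L}\,e^{-u}\tr e^{B_g}\Big)^{1/2}.$$
A centered Gaussian symmetric matrix $B$ satisfies $\E\tr e^B\le\tr e^{\E B^2/2}$, see \cite[Lemmas 3.4 and 4.3]{Tr}. By Lemma~\ref{lem:var}, $\E\tr e^{B_g}\le e\,\nu_D$ for large $d$. The choice $u=\log(\nu_D/\nu_L)$ now yields
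$$\limsup_{d\to\infty}\E\sup_{f\in\mathcal K}\int fg\le m\log(1+n^3)+2\sqrt e .$$

\step{Step 4: The upper bound on $s_n$.} Urysohn's inequality bounds the volume radius of a convex body by the spherical mean of its support function. Apply it to $\Psi_d^{1/2}(\mathcal K-1)\subset V_d^0$, and note that $\E(\int(G_d^0)^2)^{1/2}\to1$. With Step 3 this gives
$$\log s_n+\tfrac12\E\log\Psi(t)\le O(\log n).$$
We have $1-t^2/r^2\le1-t^2+2n^{-3}$, $\log(1+x)\le\sqrt x$, and $\E(1-t^2)^{-1/2}=O(\sqrt n)$. Hence $\E\log(1-t^2/r^2)\le-\zeta_n+O(1/n)$. Since $\P(t<3/4)=(3/4)^m$, it follows that $\E\log\Psi(t)\ge(m-1)\zeta_n/2-O(1)$. So $\log s_n\le-n\zeta_n/4+O(\log n)$.
\end{proof}

\section{Proof of the general tools}\label{sec:toolproofs}

\begin{proof}[ of Lemma \ref{lem:ent}]
By scaling, $\int_\CC\exp(-\beta\frac Nq\int f^q)\,df=\beta^{-N/q}Z(\CC)$. Differentiating at $\beta=1$ gives $\E\int X_\CC^q=1$, and hence $h(X_\CC)=\EE(\CC)$. Rotation invariance gives $\E X_\CC(x)^q=1$. Linear images of log-concave measures are log-concave, and a non-negative random variable $\xi$ with a log-concave density satisfies (see \cite{BMP})
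\begin{equation}\label{eq:logconcave}
\E\xi^2\le2(\E\xi)^2 .
\end{equation}
Thus $\E X_\CC(x)^2\le2$ and $\E\|X_\CC\|_d^2\le2N$. The Gaussian maximizes entropy for a given second moment, which completes (a). Part (b) expresses that the relative entropy of $Y/b$ with respect to $X_\CC$ is non-negative.

For (c), we have $Z(\CC)=(2\pi)^{N/2}\P(G_d\in\CC)$ if $q=2$. If $q=1$, slicing by the value of $\int f$ gives $Z(\CC)=\sqrt N\,(N-1)!\,N^{-N}\vol\bar\CC$. In our normalization an $(N-1)$-dimensional unit ball of $L^2(\sigma)$ has volume $(2\pi e)^{N/2+o(N)}$, and Stirling's formula finishes the proof.
\end{proof}

\begin{proof}[ of Lemma \ref{lem:J}]
In dimension $k$, the Gaussian bound on entropy gives $J(X)\le\frac k2\log(1+\E\|X\|^2/k)$, and so (a). For (b), add to $A(X+G)$ an independent Gaussian vector with covariance $\mathrm{Id}-AA^*$. The result is $AX$ plus standard Gaussian noise, so the data processing inequality applies. Part (c) is the subadditivity of entropy. For (d), note that $X$ is the image of the pair $(Y/(1-\eta),(X-Y)/\eta)$ under the contraction $(y,z)\mapsto(1-\eta)y+\eta z$, and apply (b), (c) and (a).
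\end{proof}

\begin{proof}[ of Lemma \ref{lem:kernel}]
Put $\alpha:=n/2$. Summing the zonal harmonics of degrees $k,k-2,\dots$ gives the classical identity $R_k(x,y)=C_k^\alpha(\langle x,y\rangle)$, where $C_k^\alpha$ is the Gegenbauer polynomial. By \cite[(7.33.6)]{Sz}, $|C_k^\alpha(\cos\theta)|\lesssim k^{\alpha-1}\theta^{-\alpha}$ for $1/k\le\theta\le\pi/2$. Since $\nu_k\asymp k^{2\alpha-1}$, this proves (a).

Dougall's linearization formula \cite[Section 6.8]{AAR} states that $(C_d^\alpha)^2=\sum_{i=0}^dc_iC_{2i}^\alpha$, where, in terms of rising factorials,
$$c_i=\frac{2i+\alpha}{d+i+\alpha}\cdot\frac{(\alpha)_{d-i}}{(d-i)!}\cdot\Big(\frac{(\alpha)_i}{i!}\Big)^2\cdot\frac{(2\alpha)_{d+i}}{(\alpha)_{d+i}}\cdot\frac{(2i)!}{(2\alpha)_{2i}}.$$
As $C_{2i}^\alpha$ is the kernel of the projection onto $V_i$, we get $\lambda_{d,j}=\nu_d^{-1}\sum_{i=j}^dc_i$. Also $\lambda_{d,0}=1$. Using $(\beta)_k/k!\asymp(k+1)^{\beta-1}$ for $\beta\in\{\alpha,2\alpha\}$, the powers of $i+1$ cancel and
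$$c_i\asymp\big(d\,(d-i+1)\big)^{\alpha-1}.$$
It follows that $1-\lambda_{d,j}\lesssim j/d$ and $\lambda_{d,j}\gtrsim((d-j+1)/d)^{n/2}$. With $\dim\HH_{2j}\lesssim d^{m-1}$ we obtain
$$\tr T_d^{-1/n}\lesssim d^{m-1}\sum_{j=0}^d\Big(\frac{d-j+1}d\Big)^{-1/2}\lesssim N_d,$$
which proves (b). If $i/d\to u\in(0,1)$, then Stirling's formula gives $d^{2-2\alpha}c_i\to c(\alpha)(1-u^2)^{\alpha-1}$ with $c(\alpha)>0$. By dominated convergence,
$$\lambda(t)=\frac{\int_t^1(1-u^2)^{\alpha-1}du}{\int_0^1(1-u^2)^{\alpha-1}du}\ge\int_t^1u(1-u^2)^{\alpha-1}du=\frac{(1-t^2)^{n/2}}n .$$
\end{proof}

\begin{proof}[ of Theorem \ref{thm:noise}]
{\it Step 1: A random sum of squares.} By Carath\'eodory's theorem there are $M\le\nu_{4d}\le2^mN$ points $x_i\in S$ and weights $w_i>0$ with $\sum_iw_if(x_i)=\int f$ for all $f\in H_{4d}$. Define $B:\R^M\to V_d$ by
$$B\xi:=\sum_{i=1}^M\xi_i\sqrt{\frac{w_i}N}\,\frac{R_d(\cdot,x_i)^2}{\nu_d}.$$
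Its adjoint for $\|\cdot\|_d$ is $B^*f=(\sqrt{Nw_i}\,T_df(x_i))_i$. So $|B^*f|=\|T_df\|_d$, that is, $BB^*=T_d^2$ on $V_d$. In particular $B$ is onto and has norm at most one.

Let $\xi$ be uniform on $[0,1]^M$ and $\zeta$ standard Gaussian in $\R^M$, with $\xi,\zeta,Y,G_d$ independent. Then $B\xi\in\Sigma_d$ and $\int(B\xi)^2\le M/N\le2^m$. For $t>0$ we thus have $Y+tB\xi\in\CC$, and Lemma~\ref{lem:ent}(b) gives
\begin{equation}\label{eq:n1}
h(Y+tB\xi)\le\EE(\CC)+N\log(1+2^{m/2}t).
\end{equation}

\step{Step 2: Absorbing the noise.} For independent $X_1,X_2,X_3$, data processing gives $I(X_3;X_1+X_2+X_3)\le I(X_3;X_2+X_3)$. When the entropies are finite, as they are below, this reads (cf.\ \cite{Ma})
$$h(X_1+X_2+X_3)-h(X_1+X_2)\le h(X_2+X_3)-h(X_2).$$
Applying it twice, we find for $s>0$
\begin{align}
h(Y+\delta G_d)&\le h(Y+tB\xi+tsB\zeta+\delta G_d)\notag\\
&\le h(Y+tB\xi)+\big[h(B\xi+sB\zeta)-h(B\xi)\big]+\big[h(tsB\zeta+\delta G_d)-h(tsB\zeta)\big].\label{eq:n2}
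\end{align}
The first bracket equals
$$I(\zeta;B(\xi+s\zeta))\le I(\zeta;\xi+s\zeta)=M\,h(\xi_1+s\zeta_1)\le3M\sqrt s .$$
The last bound follows by comparing the law of $\xi_1+s\zeta_1$ with the probability density $(1+2\sqrt s)^{-1}\exp(-\mathrm{dist}(x,[0,1])/\sqrt s)$. By Lemma~\ref{lem:kernel}(b) and $\log(1+x^2)\lesssim x^{1/n}$, the second bracket equals
$$\frac12\log\det\Big(\mathrm{Id}+\frac{\delta^2}{t^2s^2}T_d^{-2}\Big)\lesssim\Big(\frac\delta{ts}\Big)^{1/n}N .$$
Insert these bounds and \eqref{eq:n1} into \eqref{eq:n2}. The theorem follows on choosing first $t$ and $s$, and then $\delta_0$, small in terms of $\eta$ and $n$.
\end{proof}

\section{Appendix}

\begin{proof}[ of Lemma \ref{lem:sites}]
Let $k_x:=(R_j(\cdot,x)/\nu_j)^4\in H_{4j}$. Then $k_x(x)=1$ and $k_x(u)\lesssim(1+j\varrho(u,x))^{-2n}$. For a constant $b\ge1$ let $\Lambda$ be a maximal set with mutual $\varrho$-distances at least $b/j$. On matrices indexed by $\Lambda$ consider the norm
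$$\|A\|_*:=\max_x\sum_{x'}|A_{xx'}|(1+j\varrho(x,x'))^n,$$
which is submultiplicative by the triangle inequality for $\varrho$. Since $n>m$, the matrix $A_{xx'}:=k_x(x')$ satisfies
$$\|A-\mathrm{Id}\|_*\lesssim\max_x\sum_{x'\ne x}(j\varrho(x,x'))^{-n}\lesssim b^{-n}.$$
Fix $b=b(n)$ so that $\|A-\mathrm{Id}\|_*\le1/2$. Then $\|A^{-1}\|_*\le2$, and $|\Lambda|\gtrsim N$ by maximality. The forms $\ell_x:=\sum_{x'}(A^{-1})_{xx'}k_{x'}$ take the required values on $\Lambda$. Their decay follows from $1+j\varrho(u,x)\le(1+j\varrho(u,x'))(1+j\varrho(x',x))$.
\end{proof}

\begin{proof}[ of Lemma \ref{lem:local}]
Let $p$ be a form of degree $k$ with values in a Euclidean space, and let $e\in x^\perp$ be a unit vector. Then $p(\pi_x(te))$ is a trigonometric polynomial of degree at most $k$ in $\arctan(t/d)$. Bernstein's inequality, applied to all one-dimensional projections of $p$, gives
\begin{equation}\label{eq:bern}
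\Big|\frac{\partial^i}{\partial t^i}\,p(\pi_x(te))\Big|\lesssim(1+k/d)^i\sup_S|p|,\qquad|t|\le1,\ i\le8 .
\end{equation}
Taking $p=\ell_x$, we find $r_0$ such that $\ell_x\circ\pi_x\ge1/2$ for $|y|\le r_0$. On this ball, any fixed powers of $\ell_x\circ\pi_x$ and $\omega_x$ have bounded derivatives up to order $8$ along lines through the origin.

\step{Proof of (a).} The form $\ell_x^2f$ is non-negative and has degree $k\le3d$. Reproducing it by $R_k$ gives
\begin{equation}\label{eq:nik}
\sup_S\ell_x^2f\le\nu_k\int\ell_x^2f\lesssim\mu_x(f).
\end{equation}
By \eqref{eq:bern} for $\ell_x^2f$, the derivatives of $(f\circ\pi_x)/\omega_x$ up to order $8$ along lines through the origin are $\lesssim\mu_x(f)$ for $|y|\le r_0$. This bounds every homogeneous part of $\tau_xf$ on the unit sphere, and it bounds the Taylor remainder.

\step{Proof of (b).} The Motzkin polynomial $z_1^4z_2^2+z_1^2z_2^4-3z_1^2z_2^2+1$ is non-negative on $\R^m$ and is not a sum of squares. This is where $n\ge3$ is used. The sums of squares of polynomials of degree at most $3$ form a closed cone. Adding $c_0(1+|z|^2)^3$ with a small $c_0>0$, we thus get a polynomial $P_0\ge c_0(1+|z|^2)^3$ of degree $6$ outside this cone. Define
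$$U_\eps:=\{\eps^6\tilde P(y/\eps):\ \tilde P\in\Pi,\ \|\tilde P-P_0\|<\eps^2\}.$$
A coefficient of degree $i\le7$ ranges over an interval of length $2\eps^{8-i}$ and stays bounded. This gives the bounds on the volume and on the norm. For $P\in U_\eps$ and $y=\eps z$,
$$\eps^{-6}\big(P(y)+|y|^8\big)\ge c_0(1+|z|^2)^3-C\eps^2(1+|z|)^7+\eps^2|z|^8,$$
which is non-negative for all $z$ if $\eps$ is small.

\step{Proof of (c).} Here constants may also depend on $A$. Let $K:=D/d$ and $\eps K^4\le r_0$. Write $f=|p|^2$, where $p$ is a vector of forms of degree $D$. By \eqref{eq:nik}, $\ell_xp$ is bounded on $S$, and its degree is at most $2D$. So by \eqref{eq:bern}, the function $\varphi:=(p\circ\pi_x)/\sqrt{\omega_x}$ has fourth derivatives $O(K^4)$ along lines through the origin, for $|y|\le r_0$. Let $\varphi_3$ be its Taylor polynomial of degree $3$. Suppose that $\tau_xf\in U_\eps$. Using (a), we have uniformly in $|z|\le1$
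$$\eps^{-6}|\varphi(\eps z)|^2=P_0(z)+O(\eps^2),\qquad\eps^{-3}|\varphi(\eps z)-\varphi_3(\eps z)|=O(\eps K^4).$$
Hence $\eps^{-6}|\varphi_3(\eps z)|^2=P_0(z)+O(\eps K^4)$ on the unit ball. The left side is a sum of squares of polynomials of degree at most $3$, while $P_0$ has positive distance from that cone. This is impossible if $\eps K^4$ is small enough.
\end{proof}

\begin{proof}[ of Lemma \ref{lem:var}]
{\it Step 1: The eigenvalues.} Let $z_a(\langle x,y\rangle)$ be the reproducing kernel of $\HH_a$ divided by $\dim\HH_a$, so that $z_a(1)=1$. A product of positive semidefinite kernels is positive semidefinite. Therefore $z_bz_\ell=\sum_a\pi_{b,\ell}(a)z_a$ for a probability distribution $\pi_{b,\ell}$, supported on the $a\le b+\ell$ with the parity of $b+\ell$.

The operator $\E B_g^2$ commutes with rotations, so it acts on each $\HH_b\subset H_D$ as a scalar $\kappa_b$. Averaging over an orthonormal basis of $\HH_b$ gives
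$$\kappa_b=\iint\E[g(x)g(y)]\,z_b(\langle x,y\rangle)R_D(x,y)=\sum_{j=1}^d\frac{\dim\HH_{2j}}N\,\Psi(j/d)\,\pi_{b,2j}([0,D]).$$
Take $b=b_d$ maximizing $\kappa_b$. Passing to subsequences, we may assume $b/d\to\beta\in[0,r]$. The weights $d\dim\HH_{2j}/N$ are bounded, and tend to $mt^{m-1}$ when $j/d\to t$. By Fatou's lemma it suffices to prove
\begin{equation}\label{eq:cap}
\limsup_{d\to\infty}\pi_{b,2j}([0,D])\le(1-t^2/r^2)^{(m-1)/2}\qquad\text{if }j/d\to t\in(3/4,1).
\end{equation}

\step{Step 2: The Euclidean limit.} Let $\omega,\omega'$ be independent and uniform on the unit sphere of $\R^m$. Laplace's formula $z_a(\cos\theta)=\E(\cos\theta+i\omega_1\sin\theta)^a$ shows that for fixed $s$
$$z_a(\cos(s/d))=\E e^{is(a/d)\omega_1}+o(1),\qquad\text{uniformly in }a\le4d .$$
Let $a$ have law $\pi_{b,2j}$, independently of $\omega$. Then the characteristic function of $(a/d)\omega$ converges to that of $\beta\omega-2t\omega'$. Since $D/d\to r$, the left side of \eqref{eq:cap} is at most $\P(|\beta\omega-2t\omega'|\le r)$.

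We have $2t^2>r^2$, so this probability vanishes for $\beta=0$. For $0<\beta\le r$ the event implies
$$4t\beta\langle\omega,\omega'\rangle\ge\beta^2+4t^2-r^2=\frac{4t^2\beta}r+(r-\beta)\Big(\frac{4t^2}r-r-\beta\Big)\ge\frac{4t^2\beta}r ,$$
that is, $\langle\omega,\omega'\rangle\ge t/r$. The corresponding cap lies in a ball of radius $\sqrt{1-t^2/r^2}$. Surface area is monotone under inclusion of convex bodies, so the cap has probability at most $(1-t^2/r^2)^{(m-1)/2}$. This proves \eqref{eq:cap}.
\end{proof}

\end{document}
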